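\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\n}{\mathbf n}
\newcommand{\ee}{\mathrm e}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title{A nodal observer for gas networks with hydrogen blending:\\ Exponential synchronization for large initial errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nodal observer of Gugat and Giesselmann for the quasilinear Euler equations with friction and hydrogen blending on a network. We prove that it synchronizes exponentially fast in $L^2$, up to the level of the measurement errors, for arbitrarily large initial errors. The observer state may contain shocks, supersonic regions and vacuum. The pipe lengths, the friction and the subsonic Mach number of the observed flow need not be small. The observed flow must vary slowly or, for an ideal gas, satisfy an explicit one-sided gradient bound. A time-periodic counterexample shows that such a hypothesis cannot be omitted. The proof combines moving invariant regions with a Lyapunov function built from exponential entropies.
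\end{abstract}

\section*{Introduction}

The operator of a gas network needs to know the pressure, the flow and the hydrogen content along each pipe, but has measurements only at the nodes. Gugat and Giesselmann \cite{GG} feed these measurements into a copy of the model through node conditions with parameters $\mu^v\in[0,1]$. For small $\mu^v$ they prove exponential synchronization in $L^2$, provided that the observed state and the observer are classical solutions that are $C^1$-close to a steady state. They pose the case of large initial errors as an open problem. Their proof also needs weak friction. The hypotheses in the arXiv version imply $\theta L|u|<c/(4\ee)$ for a pipe with length $L$, friction parameter $\theta$, gas velocity $u$ and reference sound speed $c$. For $\theta=0.01\,\mathrm m^{-1}$, $u=5\,$m/s and $c=340\,$m/s this allows about $600\,$m.

We remove both restrictions for a class of pressure laws that contains the ideal gas, the AGA model and isentropic gases with exponent below $3$. Large errors produce shocks, so we work with entropy solutions of the observer system. Theorem~\ref{main} shows that every such solution $U$ approaches the observed state $\bar U$ according to
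\[
\|U(t)-\bar U(t)\|_{L^2}^2\le C_N\,\ee^{-\chi t}+C\|Z\|_\infty^2 ,
\]
where $Z$ is the measurement error. Only $C_N$ depends on the size of the initial error. The observed flow need not stay near one steady state. Theorem~\ref{hydro} gives the same estimate for the hydrogen, and it allows flow reversal at nodes with $\mu^v=0$. One would like such a result for every subsonic Lipschitz flow $\bar U$. Theorem~\ref{counter} shows that this is false.

Nodal observers for semilinear and linear models are analyzed in \cite{GuGK,GK}, and observers with distributed measurements for smooth quasilinear flows in \cite{GiGK,CG}. Local $H^2$-stability of nonuniform steady states under boundary feedback is known without restrictions on length and friction \cite{BC,HS}. For entropy solutions, boundary stabilization has been proved for $2\times2$ systems with data of small total variation \cite{CEGGP,CDGM}, and globally for scalar laws that are coupled through the boundary \cite{BCH}.

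The new feature here is a global result for the coupled quasilinear system around nonuniform, time-dependent flows. We use several known tools: exponential entropies \cite{Lax,HW}, the relative entropy method of Dafermos and DiPerna (see \cite{Daf}), boundary entropy inequalities \cite{DL}, and space-dependent invariant regions, which serve to obtain uniform bounds for nozzle flows (see \cite{CHY} and the work of Tsuge cited there). We let such regions shrink towards the observed flow, which bounds the errors in the Riemann invariants from above. On the remaining unbounded range of errors we construct a Lyapunov function that is quadratic near the observed state and almost affine away from it. The transition is controlled by the general relative entropy identity of \cite{MMP}.

Sections~\ref{s1} and~\ref{s2} contain the model, its entropies and the node conditions. Section~\ref{s3} introduces the observed system and the observer, whose solutions are constructed in Section~\ref{s4}. Synchronization is proved in Section~\ref{s5} for the mixture and in Section~\ref{s6} for the hydrogen. Section~\ref{s7} contains the counterexample.

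\section{The isothermal Euler equations}\label{s1}

Let $(V,E)$ be a finite graph. The edge $e$ is a pipe $[0,L^e]$ with diameter $D^e$ and friction parameter $\theta^e\ge0$. We usually omit the index $e$. The state $U=(\rho,q)$ of the mixture, with velocity $u=q/\rho$, satisfies
\begin{equation}\label{euler}
U_t+F(U)_x=G(U),\qquad F=(q,\Pi),\quad \Pi=\rho u^2+p(\rho),\quad G=(0,-\rho f(u)),
\end{equation}
where $f(u)=\frac\theta2u|u|$. We assume that $p$ is smooth with $p'>0$ on $(0,\infty)$, that $c=\sqrt{p'}$ is bounded near $0$, and that
\begin{equation}\label{P}
-c\le\rho c'\le\vartheta c\qquad\text{for some }\vartheta\in[0,1).
\end{equation}
The three standard examples are the ideal gas $p=c^2\rho$, the isentropic gas $p=p_0\rho^\varkappa$ with $1<\varkappa<3$, and the AGA model $p=c_0^2\rho/(1-\tilde\alpha\rho)$ with $\tilde\alpha<0$. Following \cite{GG}, the hydrogen density obeys $\partial_t\rho_{(h)}+\partial_x(\lambda_0\rho_{(h)})=0$ with $\lambda_0=q/(\rho+\gamma)$ and a constant $\gamma\ge0$.

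The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

\subsection{The system in diagonal form}

Put $\tilde R(\rho)=\int_1^\rho c(r)\,dr/r$, $R_\pm=\tilde R\pm u$, $\lambda_\pm=u\pm c$ and $R_0=\rho_{(h)}/(\rho+\gamma)$. Lipschitz solutions with positive density satisfy
\begin{equation}\label{diag}
\partial_tR_\pm+\lambda_\pm\partial_xR_\pm=\mp f(u),\qquad \partial_tR_0+\lambda_0\partial_xR_0=0 .
\end{equation}
We write $R=(R_+,R_-)$ and $\partial_\pm=\partial/\partial R_\pm$. A computation and \eqref{P} give
\begin{equation}\label{der}
\partial_\pm U=\frac{\rho}{2c}(1,\lambda_\pm),\quad \partial_\pm F=\lambda_\pm\partial_\pm U,\quad
\pm\partial_\pm\lambda_\pm\in[0,1],\quad \pm\partial_\mp\lambda_\pm\in[-1,0].
\end{equation}
For $A=(A_+,A_-)$ define
\[
\Sigma(A)=\{(0,0)\}\cup\{U:\rho>0,\ R_+\le A_+,\ R_-\le A_-\},\qquad \Sigma_N=\Sigma(N,N).
\]
We always take $N<\tilde R(\infty)$. Then $\Sigma_N$ is compact, and it is convex because $(\rho\tilde R)''=(\rho c)'/\rho\ge0$. On $\Sigma_N$ we have $|u|\le C(1+|\ln\rho|)$, so $F$ and $G$ are continuous there.

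A state is \emph{subsonic} if $\rho>0$ and $|u|<c$. Since $\rho c$ is nondecreasing, $\tilde R(\infty)-\tilde R(\rho)\ge c(\rho)$. Hence every compact set of subsonic states lies in some $\Sigma_N$. For ideal and isentropic gases, so does every set with bounded density and velocity.

\subsection{Exponential entropies}

An entropy pair $(\eta,Q)$ satisfies $Q'=\eta'F'$. Convexity refers to the variable $U$. The relative pair is
\[
\eta(U|\hat U)=\eta(U)-\eta(\hat U)-\eta'(\hat U)(U-\hat U),\quad
Q(U|\hat U)=Q(U)-Q(\hat U)-\eta'(\hat U)(F(U)-F(\hat U)).
\]

\begin{lemma}\label{ent}
Let $b_*=(1-\vartheta)/2$. For $k>0$ there are functions $b_k(\rho)\in[b_*,1]$, smooth in $\rho$ and $C^1$ in $k$, such that
\[
\eta_k^\pm=\exp\Big(kR_\pm+\int_1^\rho b_k(r)\frac{dr}r\Big),\qquad Q_k^\pm=(u\pm\zeta_k)\eta_k^\pm,\qquad \zeta_k=c-\frac{1-b_k}k,
\]
are convex entropy pairs. Moreover $|k\partial_kb_k|\le1$. As $k\to\infty$, we have $b_k'=O(1)$, $b_k''=O(k)$ and $k\partial_kb_k'=O(k)$, locally uniformly in $\rho>0$.
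\end{lemma}

\begin{proof}
In the variables $(\rho,u)$ the entropy conditions are $Q_u=\rho\eta_\rho+u\eta_u$ and $Q_\rho=u\eta_\rho+c^2\eta_u/\rho$. The first holds identically. The second is equivalent to each of the equations
\begin{equation}\label{ric}
\rho\zeta'=k(c^2-\zeta^2)-\zeta,\qquad \rho b'=k(c-\rho c'-2cb)+b(1-b).
\end{equation}
Solve them for $\rho\ge1/n$ with $b(1/n)=1$. By \eqref{P}, the bounds $\zeta\ge0$ and $b_*\le b\le1$ are preserved. The solutions decrease in $n$, and we take their limit.

The derivative $w=\partial_k\zeta$ solves $\rho w'=c^2-\zeta^2-(1+2k\zeta)w$ with $w(1/n)=0$. Since $0\le c^2-\zeta^2\le(1+2k\zeta)/k^2$, we get $0\le w\le k^{-2}$. By dominated convergence in the variation of constants formula, $w$ has a continuous limit that solves the same equation. The claims on $k\partial_kb=k^2w-(1-b)$ follow. Variation of constants in the second equation of \eqref{ric} gives $b=\frac12(1-\rho c'/c)+O(1/k)$ locally. Hence $b'=O(1)$, and differentiation gives $b''=O(k)$.

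Along a straight line in the $U$-plane, the second derivative of $\eta_k^\pm$ is
\[
k^2\eta_k^\pm\big[c^2(\dot\rho/\rho)^2\pm2\zeta(\dot\rho/\rho)\dot u+\dot u^2\big].
\]
This is nonnegative because $0\le\zeta\le c$.
\end{proof}

On $\Sigma_N$ we have $\eta_k^\pm\le C\rho^{b_*}\ee^{kR_\pm}$. Thus $\eta_k^\pm$, $Q_k^\pm$, $\partial_kQ_k^\pm$ and $(\eta_k^\pm)'G=\mp kf(u)\eta_k^\pm$ extend continuously by zero to the vacuum.

\section{The node conditions}\label{s2}

An \emph{end} $o=(v,e)$ consists of a node and an incident pipe. It has position $x_o\in\{0,L^e\}$ and outer normal $\n_o\in\{-1,1\}$. We set $(R_{out},R_{in})=(R_+,R_-)$ if $x_o=0$ and $(R_{out},R_{in})=(R_-,R_+)$ if $x_o=L^e$. At an interior node, conservation of mass and continuity of the pressure take the form (see \cite{GG})
\begin{equation}\label{node}
R_{out}=K^vR_{in},\qquad (K^vR_{in})^e=-R^e_{in}+2\,\frac{\sum_g(D^g)^2R^g_{in}}{\sum_g(D^g)^2},
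\end{equation}
with sums over the incident pipes. The hydrogen is mixed perfectly. This means that at the ends with $\n_oq<0$, the value of $R_0$ is the average $K_0^v$ of the values at the ends at $v$, with weights $(D^e)^2\max(\n_o\lambda_0,0)$.

At a boundary node, $R_{out}-\mu^vR_{in}$ is prescribed, and so is $R_0$ where gas enters the pipe. There we put $K^v=1$.

\section{The observed system (S) and the observer system (R)}\label{s3}

Fix a compact set $\K$ of subsonic states, and let $T\le\infty$. The observed system \textbf{(S)} consists of \eqref{diag} and the conditions of Section~\ref{s2} on $[0,T)$. We consider a Lipschitz solution $\bar U$ with values in $\K$ and Riemann invariants $S=(S_+,S_-)$ and $S_0$. A bar denotes evaluation at $\bar U$.

The observer \textbf{(R)} of \cite{GG} solves the same differential equations with its own initial state $(U_0,z_0)$. With measurement errors $Z$, its node conditions are
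\begin{align}
R_{out}&=S_{out}+\mu^vK^v(R_{in}-S_{in})+(1-\mu^v)Z_{out},\label{R}\\
R_0&=\mu^vK_0^v+(1-\mu^v)(S_0+Z_0)\qquad\text{where }\n_oq<0.\label{R0}
\end{align}
At boundary nodes, and if all mixing weights vanish, \eqref{R0} is read as $R_0=S_0+Z_0$. We assume that $S_0$, $z_0$ and $S_0+Z_0$ take values in $[0,1]$. We write $\mu=\max_v\mu^v$, and $\|Z\|_\infty$ for the largest error in the measurements of $S_\pm$.

For large data these conditions need a weak form. A bounded weak solution has a flux trace $\F_o(t)$, namely the weak limit of $F(U(\cdot,x))$ as $x\to x_o$. Indeed, by \eqref{euler}, $\int F(U)\varphi(t)\,dt$ is Lipschitz in $x$ for every test function $\varphi$. On subsonic states $F$ is a diffeomorphism, because for fixed $q$ the subsonic densities form an interval on which $\partial_\rho\Pi>0$. We therefore fix bounded Lipschitz functions $\mathcal R$ and $\mathcal V\ge\kappa$ on $\mathbb R^2$ with
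\[
\mathcal R(F(U))=R(U),\qquad \mathcal V(F(U))=1/(\rho+\gamma)\qquad(U\in\K).
\]

The \emph{nodal state} $U_o(t)$ is defined by its two Riemann invariants. Its $R_{out}$ is the right side of \eqref{R}, with $R_{in}$ computed from the flux traces by $\mathcal R$. Its $R_{in}$ is the measured value $S_{in}+Z_{in}$. We take $\mu$ and $Z$ so small that the nodal states lie in a fixed compact subsonic set. Then
\begin{equation}\label{nodal}
|U_o-\bar U(t,x_o)|\le C\big(\mu\min(1,\Delta)+\|Z\|_\infty\big),\qquad \Delta(t)^2=\sum_o|\F_o(t)-\bar F(t,x_o)|^2 .
\end{equation}

We admit measure-valued solutions \cite{DiP}. These are probability measures $\nu_{t,x}$ on the state space, with averages $\av{\cdot}$. Ordinary weak solutions correspond to Dirac measures. The notation $U\in\Sigma$ means that $\nu_{t,x}$ is supported in $\Sigma$, and $\F_o$ is the trace of $\av F$.

\begin{definition}\label{sol}
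An \emph{entropy solution} of \textbf{(R)} takes values in some $\Sigma_N$ and has the following properties on each pipe.

(a) For the pairs $\pm(\rho,q)$, $\pm(q,\Pi)$, $(\eta_k^\pm,Q_k^\pm)$ and all $0\le\varphi\in C_c^1([0,T)\times(0,L))$,
\[
\iint\av\eta\varphi_t+\av Q\varphi_x+\av{\eta'G}\varphi\,dx\,dt+\int\eta(U_0)\varphi(0,x)\,dx\ge0.
\]

(b) At both ends the Dubois--LeFloch condition \cite{DL} holds: for $0\le\varphi\in L^1(0,T)$,
\[
\liminf_{\ell\to0}\frac1\ell\iint_{|x-x_o|<\ell}\n_o\av{Q_k^\pm(\cdot\,|U_o(t))}\varphi(t)\,dx\,dt\ge0 .
\]
\end{definition}

For the hydrogen, put $\varrho=\av\rho+\gamma$ and $j=\av q$, and let $j_o$ be the first component of $\F_o$. A \emph{hydrogen component} is a measure-valued $R_0\in[0,1]$, together with values $R_{0,o}(t)\in[0,1]$ at the ends, such that
\begin{equation}\label{hyd}
\iint\av{\Phi(R_0)}(\varrho\varphi_t+j\varphi_x)\,dx\,dt+\int\Phi(z_0)(\varrho\varphi)(0,x)\,dx\ge\sum_o\int\n_oj_o\Phi(R_{0,o})\varphi(t,x_o)\,dt
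\end{equation}
for all continuous convex $\Phi$ and $0\le\varphi\in C_c^1([0,T)\times[0,L])$. The values $R_{0,o}$ must satisfy \eqref{R0} with $q=j_o$ and $\lambda_0=j_o\mathcal V(\F_o)$. Linear $\Phi$ show that the function $\av{R_0}$ is a weak solution of the hydrogen equation.

The next lemma shows that Definition~\ref{sol} covers the solutions considered in \cite{GG}.

\begin{lemma}\label{cons}
A Lipschitz solution of \eqref{euler} and \eqref{R} with values in $\K$ is an entropy solution.
\end{lemma}

\begin{proof}
Only (b) needs a proof, and by symmetry we take $x_o=0$. The trace $U$ and the state $U_o$ have the same $R_+$. Join them by the states $\hat U(r)$ with this $R_+$ and with $R_-=r$, where $U=\hat U(r_1)$. By \eqref{der} these states are subsonic. For a convex entropy, $\eta''F'$ is symmetric, so $\eta''\hat U'=\alpha\,(\lambda_+,-1)$ with $\alpha\ge0$. Hence
\[
\frac d{dr}Q(U|\hat U(r))=-\alpha(r)\int_r^{r_1}\frac{\rho\lambda_-}{2c}(r')\,\big(\lambda_+(r)-\lambda_-(r')\big)\,dr' .
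\]
This is nonnegative for $r<r_1$ and nonpositive for $r>r_1$. Thus $Q(U|U_o)\le Q(U|U)=0$.
\end{proof}

We call $t$ \emph{regular} if $t=0$, where $\nu$ is given by $U_0$, or if $t$ is a Lebesgue point of $t\mapsto\nu_{t,x}\,dx$ in the weak topology. Almost all times are regular.

We shall use pairs $(\eta,Q)(t,x;U)$ that are finite sums of terms $\alpha\,(\eta^\pm_{k(x)},Q^\pm_{k(x)})$ and $(\alpha_0+\Lambda\cdot U,\ \alpha_1+\Lambda\cdot F)$. Here $k\in C^1$ is positive, and $\alpha\ge0$, $\alpha_0$, $\alpha_1$, $\Lambda$ are Lipschitz in $(t,x)$. Define
\[
\D\eta=\partial_t\eta+\partial_xQ+\eta'G,
\]
with $\partial_t$ and $\partial_x$ taken at fixed $U$. For regular $s<t$, cutting off in (a) gives
\begin{equation}\label{bal}
\Big[\int_0^L\av\eta\,dx\Big]_s^t\le\int_s^t\!\!\int_0^L\av{\D\eta}-\liminf_{\ell\to0}\sum_o\frac1\ell\int_s^t\!\!\int_{|x-x_o|<\ell}\n_o\av Q .
\end{equation}
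For nonconstant $k$, first replace $(\eta_k^\pm,Q_k^\pm)$ by its piecewise linear interpolant in $k$, which has nonnegative coefficients. Then refine the grid and use the continuity of $\partial_kQ_k^\pm$.

\section{An existence result}\label{s4}

\begin{theorem}\label{exist}
Let $p$ be one of the three standard laws, let $\mu=0$, and let $Z$ be Lipschitz. For all measurable initial data $U_0\in\Sigma_N$ and $z_0\in[0,1]$, system \textbf{(R)} has an entropy solution on $[0,T)$ with a hydrogen component. For ideal and isentropic gases, $U$ can be chosen to be a function.
\end{theorem}

\begin{proof}
The pipes decouple and the nodal states are Lipschitz. Enlarge $N$ so that $\Sigma_N$ contains them, and fix $U_*\in\Sigma_N$ with positive density.

Both characteristic fields are genuinely nonlinear. A Riemann problem with non-vacuum data in $\Sigma_N$ is solved by Lax shocks and rarefactions, possibly with vacuum. The solution stays in $\Sigma_N$ and satisfies the inequality for every convex entropy \cite{Daf,Hoff}. Solvability and invariance follow from $|[u]|=\sqrt{[p][-1/\rho]}\ge|[\tilde R]|$ across shocks and from $N<\tilde R(\infty)$.

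Take cells of length $h$, with the nodal states in two ghost cells. For data with $\rho\ge h^2\rho_*$, all wave speeds are bounded by $a=C|\ln h|$. The state
\[
U_{i+1/2}=\tfrac12(U_i+U_{i+1})-\tfrac1{2a}(F_{i+1}-F_i)
\]
is an average of the Riemann solution. Hence it lies in $\Sigma_N$, and
\begin{equation}\label{hll}
\eta(U_{i+1/2})\le\tfrac12(\eta_i+\eta_{i+1})-\tfrac1{2a}(Q_{i+1}-Q_i).
\end{equation}
A time step has length $\tau=h/(4a)$ and three stages. Replace $U_i$ by $\frac12U_i+\frac14(U_{i-1/2}+U_{i+1/2})$. Next solve $\dot U=G(U)$ for the time $\tau$. Finally apply $U\mapsto(1-h^2)U+h^2U_*$, which we also apply to the initial cell averages. Each stage preserves $\Sigma_N$, and the last one restores $\rho\ge h^2\rho_*$. For every convex pair such that $\eta$, $Q$ and $\eta'G$ are continuous on $\Sigma_N$, we obtain
\begin{equation}\label{cell}
\frac{\eta_i^{\rm new}-\eta_i}\tau+\frac{Q_{i+1/2}-Q_{i-1/2}}h=(\eta'G)(U_i^{\rm new})-d_i+o(1),\qquad d_i\ge0,
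\end{equation}
where $Q_{i+1/2}:=\frac12(Q_i+Q_{i+1})-\frac a2(\eta_{i+1}-\eta_i)$. Since $ah\to0$, summation by parts shows that any Young measure generated as $h\to0$ satisfies (a).

For the pair relative to $U_o$, \eqref{hll} gives $\n_oQ_{i+1/2}\ge0$ at the end $o$. Hence
\[
\iint\av{\eta(\cdot|U_o)}\varphi_t+\av{Q(\cdot|U_o)}\varphi_x+C\varphi\ge0
\]
also for test functions $\varphi\ge0$ that do not vanish at $x_o$. The choice $\varphi(t)\max(1-|x-x_o|/\ell,0)$ gives (b).

For ideal and isentropic gases we use the following compactness theorem. A sequence $U^h$ with values in $\Sigma_N$ has an a.e.\ convergent subsequence if $\eta(U^h)_t+Q(U^h)_x$ is precompact in $H^{-1}_{\rm loc}$ for all $\eta_k^\pm$ in the ideal case \cite{HW}, or for all weak entropies in the isentropic case \cite{LPS}. The latter are differences of convex ones. By \eqref{cell}, $d_i$ is bounded in $L^1_{\rm loc}$. The Hessian of the mechanical energy is at least $\kappa|U|$ on $\Sigma_N$, so for this entropy $\tau d_i\ge\kappa|U_{i\pm1/2}-U_i|^3$. Therefore neighboring values in space and time differ by $O(\tau^{1/3})$ in $L^3_{\rm loc}$. The pairs are H\"older continuous and $a=O(|\ln h|)$. So \eqref{cell} expresses $\eta(U^h)_t+Q(U^h)_x$ as a locally bounded measure plus a term that tends to zero in $H^{-1}_{\rm loc}$. Murat's lemma gives the required precompactness.

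For the hydrogen, let $m$ be a Lipschitz function with $m_x=\varrho$ and $m_t=-j$. Extend it to the plane by nearest point projection. Compose it with an affine map, close to the identity, that moves the boundary slightly outwards. Then mollify and add $x/n$. This gives smooth divergence-free fields $(\varrho_n,j_n)$ with $\varrho_n>0$. They converge boundedly and in $L^1_{\rm loc}$, and so do their initial and boundary fluxes. Transport the data $z_0$ and $S_0+Z_0$ along their integral curves. Then \eqref{hyd} holds with equality. Pass to a Young measure in the interior and to weak limits at the ends, using the convexity of $\Phi$ where $\n_oj_o>0$.
\end{proof}

\section{An $L^2$-Lyapunov function for the mixture on the network}\label{s5}

Fix $M>0$. On each pipe, the observed flow will satisfy one of the following conditions almost everywhere:
\begin{itemize}
\item[(H1)] $|\partial_tS_\pm|\le\eps$;
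\item[(H2)] the gas is ideal, $|\partial_xS_\pm|\le M$, and $\pm\partial_xS_\pm\ge-\frac25\theta|\bar u|$.
\end{itemize}
A \emph{reference flow} on a pipe is a subsonic steady state, or a Lipschitz solution with values in $\K$ that satisfies (H2). We denote its Riemann invariants by $J$. In the second case, all constants below depend on $J$ only through $\K$ and $M$.

\subsection{Moving invariant regions}

For a Lipschitz solution $J$ with velocity $u_J$ and any state with $\rho>0$, put $\delta=R-J$ and
\[
g_\pm=-\partial_tJ_\pm-\lambda_\pm\partial_xJ_\pm\mp f(u)=-(\lambda_\pm-\lambda_\pm(J))\partial_xJ_\pm\mp(f(u)-f(u_J)).
\]
A smooth error would satisfy $(\partial_t+\lambda_\pm\partial_x)\delta_\pm=g_\pm$. The next lemma says that a negative error in one invariant, however large, does not create a positive error in the other.

\begin{lemma}\label{ladder}
Every reference flow $J=J^0$ belongs to a family $J^s$, $s\ge0$, of subsonic solutions with the following properties. The functions $\omega_\pm=\partial_sJ^s_\pm$ are positive, smooth and independent of $t$. As $s\to\infty$, $J_\pm^s\to\tilde R(\infty)$ uniformly. Each $J^s$ satisfies, for all states with $\rho>0$,
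\begin{equation}\label{coop}
g_\pm\le C_0(d_\pm+d_\pm^2),\qquad d_\pm=|\delta_\pm|+\max(\delta_\mp,0),
\end{equation}
where $C_0$ is locally bounded in $s$.
\end{lemma}

\begin{proof}
Under (H2), take $J^s_\pm=J_\pm+s$. These are solutions, and they satisfy the inequalities in (H2).

For a steady state we may assume $q\ge0$. Its equation is $\Theta(\rho)_x=-\theta q^2/2$, where $\rho\Theta'=(\rho c)^2-q^2$. This expression is positive and nondecreasing on the half-line of subsonic densities, so $\Theta$ increases to infinity there. Keep $q$ and define $\rho^s$ by $\Theta(\rho^s)=\Theta(\rho^0)+s$. Then $\rho^s\to\infty$ and $\omega_\pm=1/(\rho^2(c\pm u))>0$.

To prove \eqref{coop}, write $J$ for $J^s$ and $z=u-u_J$. By \eqref{P}, $|c-c(J)|\le|z|+|\delta_\pm|$. Thus $\lambda_\pm-\lambda_\pm(J)=\beta z+O(|\delta_\pm|)$ with some $\beta\in[0,2]$, and for the ideal gas this difference equals $z$. If $\pm z<0$, then $2|z|=\delta_\mp-\delta_\pm\le d_\pm$, and \eqref{coop} follows.

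Let $\pm z\ge0$. The elementary inequality $|f(u)-f(u_J)|\ge\frac25\theta|u_J||z|$ gives $g_\pm\le0$ under (H2). For a steady state with $0\le u_J<c(J)$, \eqref{diag} gives $-\theta u_J/4\le\partial_xJ_+\le0$ and $\partial_xJ_-\le0$. For $z\ge0$ we get $g_+\le\frac12\theta u_Jz-\theta u_Jz+C|\delta_+|$. For $z\le0$, both $-\beta z\,\partial_xJ_-$ and $f(u)-f(u_J)$ are nonpositive, so $g_-\le C|\delta_-|$.
\end{proof}

\begin{lemma}\label{sweep}
Let $J$ be a reference flow and $0<\sigma\le s_*$. There is $r>0$ such that every entropy solution has the following property. If $U\in\Sigma(J^{s_*})$ at a regular time $t_0$, and if both nodal states lie in $\Sigma(J^\sigma)$ during $(t_0,t_1)$, then
\[
U\in\Sigma(J^{s(t)+2\sigma})\quad\text{on }(t_0,t_1),\qquad s(t)=\max\{\sigma,\ s_*-r(t-t_0)\}.
\]
\end{lemma}

\begin{proof}
We may assume $t_0=0$ and $t_1<\infty$. All bounds refer to $s\le s_*+2\sigma$. Let $\lambda_*\in(0,1]$ be a lower bound for $|\lambda_\pm(J^s)|$. Put $\psi=(8C_0+2)/\lambda_*$ and $m(x)=m_0\ee^{\psi x}$, with $m_0>0$ so small that $m\le\lambda_*/4$ and $m\le\sigma\min\omega$. Set $r=m_0/\max\omega$ and
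\[
A_\pm=J_\pm^{s(t)+\sigma}\pm m,\qquad y_\pm=R_\pm-A_\pm,\qquad X_\pm=\ee^{-kA_\pm}\eta_k^\pm\quad(k\ge1).
\]
Then $J_\pm^{s(t)}\le A_\pm\le J_\pm^{s(t)+2\sigma}$, so it suffices to show that $y=\max(y_+,y_-,0)$ vanishes where $\rho>0$. In the rest of the proof, constants may depend on the solution but not on $k$.

Form $g_\pm$ with $J^{s(t)+\sigma}$. Since $|\zeta_k-c|\le1/k$,
\[
\D X_\pm\le kX_\pm\big(g_\pm+r\omega_\pm\mp\psi m\lambda_\pm\big)+CX_\pm .
\]
Let $\hat d_\pm=|y_\pm|+\max(y_\mp,0)$, so that $d_\pm\le\hat d_\pm+2m$. By \eqref{coop} and \eqref{der},
\[
g_\pm\le2C_0(\hat d_\pm+\hat d_\pm^2)+4C_0m,\qquad \pm\lambda_\pm\ge\lambda_*-d_\pm\ge\lambda_*/2-\hat d_\pm .
\]
By the choice of $\psi$ and $r$, the bracket is at most $C(\hat d_\pm+\hat d_\pm^2)$. Now $y$ is bounded, $\hat d_\pm\le2y+\max(-y_\pm,0)$, and $X_\pm\le C\ee^{ky_\pm}$. For $X=X_++X_-$ we conclude that
\[
\D X\le C_1(ky+1)X+C .
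\]

Let $Y$ be the essential supremum of $\ee^{-2C_1t}y$ on $\{\rho>0\}$ with respect to $\nu_{t,x}\,dx\,dt$. Initially $X\le C$. At the nodal states, $X$, its flux and its gradient are $O(k)$. By Definition~\ref{sol}(b), the ends therefore contribute at most $Ck$ to \eqref{bal}. Gronwall's lemma yields
\[
\exp\big(-\tfrac12kY\ee^{2C_1t}\big)\int_0^L\av X\,dx\le Ck .
\]
If $Y>0$, there is a set of positive measure on which $\rho\ge\kappa$ and $y\ge\frac34Y\ee^{2C_1t}$. There $X\ge\kappa\ee^{ky}$. Integration in time gives $\kappa\ee^{kY/4}\le Ck$, which fails for large $k$.
\end{proof}

\subsection{The Lyapunov function}

Lemma~\ref{sweep} gives no lower bound on $R_\pm$, so strong shocks and vacuum are still possible. Put
\[
\N^e(t)=\int_0^{L^e}\av{|U-\bar U|^2}\,dx,\qquad \N=\sum_{e\in E}\N^e .
\]
We write $S+\eps$ for $(S_++\eps,S_-+\eps)$.

\begin{lemma}\label{lyap}
For every reference flow $J$ on a pipe $e$ there are $\eps_1,\kappa,C>0$ with the following property. Suppose that on some time interval $\|S(t)-J(t)\|_{W^{1,\infty}(0,L)}\le\eps_1$ and $U\in\Sigma(S+\eps_1)$. Then there is a function $\E^e$ with $\kappa\N^e\le\E^e\le C\N^e$ such that, for regular $s<t$ in this interval,
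\begin{equation}\label{pipe}
\E^e(t)+\kappa\int_s^t\Big(\N^e+\sum_o|\F_o-\bar F|^2\Big)\le\E^e(s)+C\int_s^t\sum_o|U_o-\bar U|^2 .
\end{equation}
The sums run over the two ends of $e$.
\end{lemma}

\begin{proof}
Take $\omega_\pm(x)$ from Lemma~\ref{ladder} at $s=0$, and put $k_\pm=k/\omega_\pm$. For a smooth $\Lambda:[0,L]\to\mathbb R^2$ define
\[
h_\pm=\Lambda\cdot\partial_\pm U(S),\qquad
(\eta^\Lambda,Q^\Lambda)=\sum_\pm\frac{h_\pm}{k_\pm\,\eta^\pm_{k_\pm}(\bar U)}\Big(\eta^\pm_{k_\pm}(U|\bar U),\ Q^\pm_{k_\pm}(U|\bar U)\Big).
\]
This pair is linear in $\Lambda$. With $\delta=R-S$ we have
\begin{equation}\label{split}
\eta^\Lambda=\sum_\pm\frac{h_\pm}{k_\pm}(X_\pm-1)-\Lambda_k\cdot(U-\bar U),\qquad X_\pm=\exp\Big(k_\pm\delta_\pm+\int_{\bar\rho}^\rho b_{k_\pm}\frac{dr}r\Big).
\end{equation}
Here $\Lambda_k=\Lambda+\sum_\pm h_\pm b_{k_\pm}(\bar\rho)(k_\pm\bar\rho)^{-1}(1,0)$. By Lemma~\ref{ent}, $\Lambda_k-\Lambda$ and its first derivatives in $(t,x)$ are $O(1/k)$. We use
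\[
\Lambda=(\Lambda_0,\ee^{-\psi x}),\qquad \Lambda^*=(0,1),\qquad \Lambda_0>2\max_\K|\lambda_\pm|,
\]
where we enlarge $\K$, if necessary, to contain the values of $J$. The weights $h_\pm$ are positive for $\Lambda$ and for $\Lambda\pm\Lambda^*$. We claim that, for suitable $\psi$, $k$ and $\eps_1$,
\begin{equation}\label{point}
\D\eta^\Lambda\le-\kappa|U-\bar U|^2,\qquad Q^{\Lambda^*}\ge\kappa|U-\bar U|^2\qquad\text{on }\Sigma(S+\eps_1).
\end{equation}
In Steps 1 and 2 we assume $S=J$, and the constants are independent of $k$.

\emph{Step 1: states in $\Sigma(S)$ away from $\bar U$.}
On $\Sigma(S)$ we have $|\delta_+|+|\delta_-|=2(\tilde R(\bar\rho)-\tilde R(\rho))$. Hence $|G-\bar G|\le C(\bar\rho-\rho)$. By \eqref{der}, $\partial_\pm\Pi=\lambda_\pm^2\partial_\pm\rho\ge0$, and $\lambda_\pm^2\ge\kappa$ near $\bar U$. Integration along the segment from $S$ to $R$ gives $\bar\Pi-\Pi\ge\kappa(\bar\rho-\rho)$. Fix $\psi$ so large that
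\begin{equation}\label{aff}
\D[\Lambda\cdot(U-\bar U)]=\ee^{-\psi x}\big[\psi(\bar\Pi-\Pi)+\bar\rho f(\bar u)-\rho f(u)\big]\ge\kappa(\bar\rho-\rho)\quad\text{on }\Sigma(S).
\end{equation}
Differentiation, together with $|\zeta_k-c|\le1/k$ and $|k\partial_kb_k|\le1$, gives
\[
\D\Big[\frac{h_\pm}{k_\pm}X_\pm\Big]\le h_\pm X_\pm\Big[g_\pm+C\big(|\delta_\pm|+k^{-1}\big)(1+|\ln\rho|)^2\Big].
\]
On $\Sigma(S)$ we have $X_\pm\le C\rho^{b_*}\ee^{-k_\pm|\delta_\pm|}$ and $d_\pm=|\delta_\pm|$. So by \eqref{coop} the right side is at most $C/k$. From \eqref{split} we obtain
\[
\D\eta^\Lambda\le-\kappa(\bar\rho-\rho)+C/k,\qquad Q^{\Lambda^*}=\bar\Pi-\Pi+O(1/k)\ge\kappa(\bar\rho-\rho)-C/k.
\]
Hence there is $W_0$ such that, for all large $k$, we have $\D\eta^\Lambda\le-1/k$ and $Q^{\Lambda^*}\ge1/k$ at all states of $\Sigma(S)$ with $k|\delta|\ge W_0$, including the vacuum.

\emph{Step 2: states with $k|\delta|\le W_0$.}
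Put $W=k\delta$, and regard $(\hat\eta,\hat Q)=k(\eta^\Lambda,Q^\Lambda)$ as a function of $(t,x,W)$. Indices $i,j$ run over $\{+,-\}$. Since $\partial_{W_i}\hat Q=\lambda_i\partial_{W_i}\hat\eta$, the chain rule gives
\begin{equation}\label{chain}
k\,\D\eta^\Lambda=\partial_t\hat\eta+\partial_x\hat Q+\sum_ikg_i\,\partial_{W_i}\hat\eta .
\end{equation}
Let $y_i=W_i/\omega_i$ and $H(y)=\ee^y-1-y$. By Lemma~\ref{ent}, the integral in \eqref{split} is $O(1/k)$. So are its derivatives of order at most two in $W$ and at most one in $(t,x)$. Therefore
\[
\hat\eta=\sum_ih_i\omega_iH(y_i)+O(1/k)
\]
with the same derivatives. Both $\hat\eta$ and the sum vanish to second order at $W=0$. Integrating $\partial_{W_i}\hat Q=\lambda_i\partial_{W_i}\hat\eta$ along rays, we find
\[
\hat Q=\sum_i\bar\lambda_ih_i\omega_iH(y_i)+O(|W|^2/k),
\]
and this may be differentiated once in $x$. For $\Lambda^*$ the coefficients are $\bar\lambda_ih_i=\bar\rho\bar\lambda_i^2/(2\bar c)>0$. Thus $kQ^{\Lambda^*}\ge\kappa|W|^2$ for large $k$.

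Let $a_{ij}=\partial_jg_i$ at $\delta=0$, so that $kg_i=\sum_ja_{ij}W_j+O(|W|^2/k)$. We have
\[
a_{ij}\ge0\ \ (i\ne j),\qquad \bar\lambda_i\omega_i'=\sum_ja_{ij}\omega_j,\qquad
\pi_j:=-\partial_th_j-\partial_x(\bar\lambda_jh_j)-\sum_ih_ia_{ij}\ge\kappa .
\]
The first relation follows from \eqref{coop}. The second is the $s$-derivative of the equation for $J^s$. For the third, the chain rule gives $\D[\Lambda\cdot(U-\bar U)]=-\sum_j\pi_j\delta_j+O(|\delta|^2)$, and we compare with \eqref{aff}. Up to an error $O(|W|^2/k)$, the right side of \eqref{chain} therefore equals
\begin{align*}
&\sum_i\big[\omega_i\partial_th_i+\partial_x(\bar\lambda_ih_i\omega_i)\big]H(y_i)+\sum_{i,j}h_ia_{ij}\omega_jH'(y_i)(y_j-y_i)\\
&\qquad=-\sum_i\pi_i\omega_iH(y_i)-\sum_{i\ne j}h_ia_{ij}\omega_j\big[H(y_j)-H(y_i)-H'(y_i)(y_j-y_i)\big].
\end{align*}
The last bracket is nonnegative because $H$ is convex. Thus $k\,\D\eta^\Lambda\le-\kappa|W|^2$ for large $k$.

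\emph{Step 3: perturbation.}
Fix such a $k$. After $\partial_tS$ is eliminated by \eqref{diag}, $\D\eta^\Lambda$ and $Q^{\Lambda^*}$ are continuous functions of $(x,S,\partial_xS,U)$, up to the vacuum. Identity \eqref{chain} holds for every solution $S$, with $g_i$ formed from $S$. So near $\bar U$ both functions are quadratic forms in $\delta$, with coefficients continuous in $(x,S,\partial_xS)$, plus $O(|\delta|^3)$. For $S=J$ the forms are definite by Step 2, and the functions have strict signs on the rest of $\Sigma(S)$ by Steps 1 and 2. Compactness gives \eqref{point} for small $\eps_1$.

The entropy $\eta^\Lambda$ is convex and bounded on $\Sigma(S+\eps_1)$, and it has a nondegenerate minimum $0$ at $\bar U$. Hence $\E^e=\int_0^L\av{\eta^\Lambda}\,dx$ is comparable to $\N^e$.

\emph{Step 4: the ends.}
At the end $o$, let $(\tilde\eta,\tilde Q)$ be the pair for $\Lambda-\n_o\Lambda^*$. Then
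\[
\n_oQ^\Lambda=Q^{\Lambda^*}+\n_o\tilde Q(U|U_o)+\n_o\big[\tilde Q(U_o)+\tilde\eta'(U_o)(F(U)-F(U_o))\big].
\]
We have $|\tilde Q(U_o)|\le C|U_o-\bar U|^2$, $|\tilde\eta'(U_o)|\le C|U_o-\bar U|$ and $|F-\bar F|\le C|U-\bar U|$. By \eqref{point} and Young's inequality,
\[
\n_oQ^\Lambda\ge\kappa|F-\bar F|^2-C|U_o-\bar U|^2+\n_o\tilde Q(U|U_o).
\]
The weights of $\tilde\eta$ are positive, so Definition~\ref{sol}(b) applies to the last term. Now \eqref{bal}, Jensen's inequality and weak lower semicontinuity give \eqref{pipe}.
\end{proof}

\subsection{Exponential synchronization}

We can now prove the main result.

\begin{theorem}\label{main}
Let a network, a pressure law as in Section~\ref{s1}, a compact subsonic set $\K$ and $M>0$ be given. There are $\eps,\chi,C>0$, and for every $N<\tilde R(\infty)$ there are $T_N,C_N$, all independent of $T$, such that the following holds.

Let the observed flow take values in $\K$ and satisfy \textup{(H1)} or \textup{(H2)} on each pipe. Let $\mu\le\eps$ and $\|Z\|_\infty\le\eps$. Then every entropy solution of \textbf{(R)} with $U_0\in\Sigma_N$ satisfies, at regular times,
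\begin{align}
\N(t)&\le C\,\ee^{-\chi(t-s)}\N(s)+C\|Z\|_\infty^2&&(T_N\le s\le t<T),\label{est1}\\
\N(t)&\le C_N\,\ee^{-\chi t}+C\|Z\|_\infty^2&&(0\le t<T).\label{est2}
\end{align}
If the initial error satisfies the one-sided bound $U_0\in\Sigma(S(0)+\eps)$, then \eqref{est1} holds with $T_N=0$.
\end{theorem}

\begin{remark}
Condition (H1) covers a $C^1$-neighborhood of every subsonic steady state, as well as slow transitions between distant steady states, with stagnation and flow reversal. Condition (H2) contains no small parameter and does not involve the length of the pipe. Steady states of an ideal gas satisfy its one-sided bound with $\frac14$ in place of $\frac25$. For solutions with values in $\K$, the quantity $\N$ is equivalent to the squared $L^2$-norm of $R-S$ that is used in \cite{GG}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
First apply Lemma~\ref{sweep} to the family of states at rest. Choose $\sigma$ so that $\Sigma(J^\sigma)$ contains all nodal states and all sets $\Sigma(S+\eps)$. We obtain a bound for $U$ that depends only on $N$. We also obtain $N_0$, independent of $N$, and a time $T_N'$ such that $U\in\Sigma_{N_0}$ for $t\ge T_N'$. If $U_0\in\Sigma(S(0)+\eps)$, we can take $T_N'=0$.

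Let $J$ be a reference flow with values in $\K$, and take $\eps_1$ from Lemma~\ref{lyap}. Choose $\sigma>0$, $\eps_2\in(0,\eps_1/2]$ and $s_*\ge\sigma$ such that
\[
J_\pm^{3\sigma}\le J_\pm+\eps_1/2,\qquad J_\pm+2\eps_2\le J_\pm^\sigma,\qquad J_\pm^{s_*}\ge N_0 .
\]
We say that $J$ \emph{fits} an interval $[t_0,t_1]$ if $\|S(t)-J(t)\|_{W^{1,\infty}}\le\eps_2$ there. In that case, for small $\eps$, the nodal states lie in $\Sigma(J^\sigma)$ by \eqref{nodal}. If $t_0\ge T_N'$ is regular, Lemma~\ref{sweep} shows that Lemma~\ref{lyap} applies on $[t_0+s_*/r,t_1]$. If $U\in\Sigma(S+\eps_2)$ at time $t_0$, it applies on all of $[t_0,t_1]$.

On a pipe with (H2) we take $J=S$, which fits every interval. On a pipe with (H1), the steady states with values in $\K$ form a compact subset of $C^1$. Cover it by finitely many balls with centers $J$ and radii $\eps_2(J)/2$. We thus have common constants in Lemma~\ref{lyap} and a common bound $T_1$ for the waiting times $s_*/r$.

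Suppose that Lemma~\ref{lyap} applies on $[s,t]$ on every pipe, with one of these reference flows. Sum \eqref{pipe} and use \eqref{nodal}. For small $\mu$ the term $C\mu^2\Delta^2$ is absorbed, so $\E=\sum_e\E^e$ satisfies
\begin{equation}\label{net}
\E(t)+\kappa\int_s^t(\N+\Delta^2)\le\E(s)+C(t-s)\|Z\|_\infty^2 .
\end{equation}
The same holds on subintervals. Gronwall's lemma gives
\begin{equation}\label{win}
\N(t)\le C_2\,\ee^{-\chi_2(t-s)}\N(s)+C_2\|Z\|_\infty^2 ,
\end{equation}
with $C_2,\chi_2>0$ independent of $\eps$. Choose $T_0\ge1$ with $C_2\ee^{-\chi_2T_0}\le\frac12$.

If $\eps$ is small, then under (H1) every interval of length at most $2T_0+T_1+1$ is fitted by one of the chosen steady states. Otherwise, take a sequence of counterexamples with $\eps\to0$. By \eqref{diag} they are uniformly Lipschitz, so after time shifts a subsequence converges uniformly to a function of $x$. By \eqref{diag} again, the $x$-derivatives converge uniformly and the limit is a steady state with values in $\K$. This contradicts the choice of the cover.

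Put $T_N=T_N'+T_1+1$. Then \eqref{net} and \eqref{win} hold for all regular $s,t$ with $T_N\le s\le t\le s+2T_0$. If $U_0\in\Sigma(S(0)+\eps)$, they also hold for $s\le T_1+1$, by the choice $t_0=0$. Iteration with steps of length between $T_0$ and $2T_0$ gives \eqref{est1}. Since $\N$ is bounded in terms of $N$, \eqref{est2} follows.
\end{proof}

\section{An $L^2$-Lyapunov function for the hydrogen on the network}\label{s6}

In a pipe at rest the error $\delta_0=R_0-S_0$ does not change, so the gas has to be exchanged. We call the observed flow \emph{flushing} if there are $T_*,m_*>0$ with the following property. For each pipe, every time interval of length $T_*$ contains times $\tau<\tau'$ such that, at one of the ends,
\begin{equation}\label{flush}
\int_\tau^{\tau'}\n_o\bar q(t,x_o)\,dt\ge m_*+\int_0^L(\bar\rho(\tau,x)+\gamma)\,dx .
\end{equation}
This holds if the velocity is bounded away from zero, as in \cite{GG}, but it permits flow reversal.

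\begin{theorem}\label{hydro}
In the setting of Theorem~\ref{main}, let the observed flow be flushing, with $|\partial_xS_0|\le M$. Assume that $|\bar q|\ge q_*>0$ at all ends at those interior nodes where $\mu^v>0$. If $\mu$ is small enough, then every hydrogen component satisfies, for almost all $t$,
\[
\sum_{e\in E}\int_0^{L^e}\av{\delta_0^2}\,dx\le C_N\,\ee^{-\chi_0t}+C\big(\|Z\|_\infty^2+\|Z_0\|_\infty^2\big).
\]
The bound for $\mu$ and the constants $\chi_0,C>0$ do not depend on $N$ or $T$.
\end{theorem}

\begin{proof}
It suffices to consider $t\ge T_N$. Put $\E_0=\sum_e\int\varrho\av{\delta_0^2}\,dx$. At each point, either $\varrho\ge\bar\rho/2$ or $|\av\rho-\bar\rho|\ge\bar\rho/2$. Since $|\delta_0|\le1$, this gives
\begin{equation}\label{equiv}
\sum_e\int\av{\delta_0^2}\,dx\le C(\E_0+\N).
\end{equation}

Let $\Omega_\pm=\sum_o\max(\pm\n_oj_o,0)\,|R_{0,o}-S_0|^2$. We claim that
\begin{equation}\label{mix}
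\Omega_-\le C(\mu^2\Omega_++\Delta^2+\|Z_0\|_\infty^2).
\end{equation}
Only interior nodes with $\mu^v>0$ need attention. Since $\Omega_-$ is bounded, we may assume that $\Delta$ is small. Then $j_o$ and $\bar q$ have the same signs at such a node. The positive mixing weights are bounded below and differ from those of \textbf{(S)} by $O(\Delta)$. Hence the two averages $K_0^v$ differ by at most $C(\Omega_+^{1/2}+\Delta)$, and \eqref{R0} gives \eqref{mix}.

Let $h_0\in[1,4]$ be a Lipschitz weight with $\partial_th_0+\bar\lambda_0\partial_xh_0=0$. Apply \eqref{hyd} to $\Phi=R_0^2$, $-R_0$ and $1$, with the test functions $h_0$, $2h_0S_0$ and $h_0S_0^2$, cut off in time, and add. The interior term is
\[
(j-\varrho\bar\lambda_0)\big(\av{\delta_0^2}\partial_xh_0-2h_0\av{\delta_0}\partial_xS_0\big),\qquad\text{where }|j-\varrho\bar\lambda_0|\le C\av{|U-\bar U|}.
\]
The ends contribute at most $4\Omega_--\Omega_+$. Use \eqref{equiv}, \eqref{mix} and Young's inequality. For small $\mu$, any $\beta>0$ and almost all $s<t$, we obtain
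\begin{equation}\label{hw}
\Big[\sum_e\int h_0\varrho\av{\delta_0^2}\,dx\Big]_s^t\le\beta\int_s^t\E_0+C_\beta I,\qquad I=\int_s^t\big(\N+\Delta^2+\|Z_0\|_\infty^2\big).
\end{equation}

Let $T_*\le t-s\le2T_*$. The choice $h_0=1$ and Gronwall's lemma give $\E_0\le C(\E_0(s)+I)$ on $[s,t]$. Next, on each pipe define $m$ by $m_x=\bar\rho+\gamma$ and $m_t=-\bar q$. By \eqref{flush}, the ranges of $m(\tau,\cdot)$ and $m(\tau',\cdot)$ are at least $m_*$ apart for some $\tau<\tau'$ in $[s,t]$. Between these times, let $h_0\in[1,4]$ be a $3/m_*$-Lipschitz function of $m$ that equals $1$ on the first range and $4$ on the second. Put $h_0=1$ before $\tau$ and $h_0=4$ after $\tau'$. Then \eqref{hw} with small $\beta$ yields
\[
\E_0(t)\le\tfrac12\E_0(s)+CI .
\]
By \eqref{est2} and \eqref{net}, $I\le C_N\ee^{-\chi s}+C(\|Z\|_\infty^2+\|Z_0\|_\infty^2)$. Iteration and \eqref{equiv} complete the proof.
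\end{proof}

\section{An observed flow without synchronization}\label{s7}

We now show that (H1) and (H2) cannot simply be deleted from Theorem~\ref{main}.

\begin{theorem}\label{counter}
Consider a single pipe with $\theta>0$ and an AGA law with $\tilde\alpha<0$. If $L$ is small enough, there are two different subsonic Lipschitz solutions $S$ and $R$, periodic in time with the same period, such that
\[
R_+(t,0)=S_+(t,0),\qquad R_-(t,L)=S_-(t,L)\qquad\text{for all }t.
\]
Thus $R$ solves \textbf{(R)} with $\mu=0$ and $Z=0$, but the error does not tend to zero.
\end{theorem}

\begin{proof}
For any $\varsigma>0$ we can choose units in which $c=1/(\rho+\varsigma)$ and $L=5\pi$. The new friction parameter $\theta$ is proportional to the original length. We construct two solutions for $\varsigma=\theta=0$ and show that both persist for small $\varsigma$ and $\theta$.

\emph{Step 1: the limit system.}
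For $c=1/\rho$, put $a=-1/\lambda_-$ and $b=1/\lambda_+$. Then $R_+=1-1/a$ and $R_-=1-1/b$, and the equations become
\[
a_x+b\,a_t=0,\qquad b_x-a\,b_t=0 .
\]
Let $A,B$ be odd functions with smooth, positive, periodic derivatives. A global subsonic solution is given by
\[
x=\beta-\alpha,\qquad t=A(\alpha)+B(\beta),\qquad a=A'(\alpha),\qquad b=B'(\beta).
\]
Let $w(t)=1+\frac35\cos t$. For the first solution take $A=B$ with $A'=w(2A)$. Then $A(\alpha+5\pi/4)=A(\alpha)+\pi$. So $t=2A(\alpha)$ at $x=0$, and $t=2B(\beta)-4\pi$ at $x=L$. For the second take $A=\alpha+\frac3{10}\sin2\alpha$ and $B=\beta-\frac3{10}\sin2\beta$. Then $t=2\alpha$ at $x=0$, and $t=2\beta-5\pi$ at $x=L$.

Both solutions are $2\pi$-periodic in $t$, and both satisfy $a(t,0)=b(t,L)=w(t)$. They differ, since $b(t,0)$ equals $w(t)$ for the first and $w(t+\pi)$ for the second.

\emph{Step 2: nondegeneracy.}
In both cases, $a(\cdot)$ and $b(\cdot)$ are even and $L$-periodic. Let $(\dot a,\dot b)$ be a Lipschitz solution of the linearized system
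\[
(a+b)\,\partial_\beta\dot a=-a'\,\dot b,\qquad (a+b)\,\partial_\alpha\dot b=-b'\,\dot a,
\]
that is $2\pi$-periodic in $t$, with $\dot a=0$ at $x=0$ and $\dot b=0$ at $x=L$. Put $z(\alpha)=\dot b(\alpha,\alpha)$ and choose $\xi_0$ with $\xi_0'=z/(a+b)$. The Cauchy problem in the $x$-direction has a unique solution, and differentiation verifies that it is
\[
\dot a=a'(\alpha)(\xi_0(\alpha)-\xi),\qquad \dot b=z(\beta)+b'(\beta)(\xi_0(\beta)-\xi),
\]
where
\[
\xi=\frac{a(\alpha)\xi_0(\alpha)+b(\beta)\xi_0(\beta)+\int_\alpha^\beta a\xi_0'}{a(\alpha)+b(\beta)} .
\]
The condition at $x=L$ reads $z=-b'(aI_0-I_1)/(a+b)$, with $I_0=\int_0^L\xi_0'$ and $I_1=\int_0^La\xi_0'$. So $z$ is odd. This forces $I_0=I_1=0$, hence $z=0$ and $\dot a=\dot b=0$.

\emph{Step 3: persistence.}
We use a Fredholm argument of the kind developed in \cite{KR}. Let $R^0$ be either solution. We seek $R^0+\delta$, where $\delta$ is $2\pi$-periodic and $\delta_+(t,0)=\delta_-(t,L)=0$. Division of \eqref{diag} by $\lambda_\pm$ gives the case $s=1$ of
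\begin{equation}\label{lin}
D_i\delta_i+s\,m_i\delta_j=n_i\quad(j\ne i),\qquad D_i=\partial_x+\tau_i\partial_t .
\end{equation}
Here $\tau_i=1/\lambda_i(R^0+\delta)$, and $m_i$ are the smooth coefficients of the linearized limit system. For $\|\delta\|_\Lip\le r$ with $r$ small, the remainder satisfies $\|n\|_\Lip\le Cr^2+o(1)$ as $(\varsigma,\theta)\to0$.

Freeze $\tau$ and $n$, and let $s\in[0,1]$. For a Lipschitz solution of \eqref{lin}, put $w_i=\partial_t\delta_i+sm_i\delta_j/(\tau_i-\tau_j)$. Using $D_i=D_j+(\tau_i-\tau_j)\partial_t$, we find in the sense of distributions
\[
|\partial_xw_i+\partial_t(\tau_iw_i)|\le C(\|\delta\|_\infty+\|n\|_\Lip).
\]
Integration along characteristics, from the end where $\delta_i=0$, gives
\begin{equation}\label{apr}
\|\delta\|_\Lip\le C(\|\delta\|_\infty+\|n\|_\Lip).
\end{equation}
Consider the periodic Lipschitz functions that satisfy the boundary conditions and for which $D_i\delta_i$ is Lipschitz. With the graph norm they form a Banach space that embeds compactly into $C^0$. By \eqref{apr}, the left side of \eqref{lin} is a continuous family of semi-Fredholm operators from this space to $\Lip$. For $s=0$ the operator is invertible, so the index is zero for all $s$.

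For $s=1$ and small $r,\varsigma,\theta$, the term $\|\delta\|_\infty$ can be dropped from \eqref{apr}. Otherwise the Arzel\`a--Ascoli theorem would produce a nonzero solution of the problem in Step 2. Hence the frozen problem is uniquely solvable, with $\|\delta\|_\Lip\le Cr^2+o(1)$.

Choose first $r$ and then $\varsigma,\theta$ small. The solution map then sends the ball $\|\delta\|_\Lip\le r$ into itself. In the uniform norm this ball is compact, and the map is continuous by uniqueness. Schauder's theorem gives a fixed point. For small $r$, the two resulting solutions are subsonic and different.
\end{proof}

\section{Conclusion}

The nodal observer of \cite{GG} recovers the mixture and the hydrogen content exponentially fast from arbitrarily large initial errors, without smallness conditions on pipe lengths, friction or the subsonic Mach number. Some restriction on the observed flow is necessary in the class \eqref{P}.

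The results have the following limits. As in \cite{GG}, all nodes are measured and the parameters $\mu^v$ are small. The weak formulation uses both measured Riemann invariants at boundary nodes, whereas classical solutions need only the data in \eqref{R}. We have constructed solutions for large data when $\mu=0$, and for the AGA law they may be measure-valued. For $\mu>0$ the estimates apply to every solution that exists. The counterexample involves densities far above the operating range of pipelines, and it leaves open whether (H1) and (H2) can be omitted for the ideal gas.

\end{document}
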